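# Vertex models with fifteen-vertex faces: an ADE classification of non-symmetric $R$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conserved charges of an ice-rule vertex model span a polytope, which for the fifteen-vertex model is a triangle. We study the regular solutions of the Yang-Baxter equation with non-null weights for every ice rule whose charges are the vertices of a polytope with triangular two-dimensional faces. The number of states is arbitrary, and no symmetry besides the ice rule is assumed. If the anisotropy $q$ is not a root of unity, we prove that solutions exist exactly for the minuscule weight polytopes of types $A$, $D$ and $E$, and we find them all. Apart from simplices and cross-polytopes, each polytope carries one solution for each $q$, up to gauge and twist. Vieira's four fifteen-vertex families are the case of a single triangle.

**Keywords:** Yang-Baxter equation, vertex models, ice rule, minuscule weights

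## 1 The ice rules

This paper determines the regular solutions of the Yang-Baxter equation
$$R_{12}(u-v)R_{13}(u)R_{23}(v)=R_{23}(v)R_{13}(u)R_{12}(u-v)\tag{1.1}$$
for a class of ice rules with arbitrarily many states. The states $e_\lambda$ form a basis of a space $V$ and are labelled by a finite set $\Lambda$ of distinct charges in a real vector space. The ice rule is
$$R(u)\,e_\lambda\otimes e_\mu=\sum_{\kappa+\nu=\lambda+\mu}r^{\kappa\nu}_{\lambda\mu}(u)\,e_\kappa\otimes e_\nu .\tag{1.2}$$
As in [1], a *solution* is regular, meaning that $R(0)$ is the permutation $P$, and none of the weights in (1.2) vanishes identically. We take $R$ analytic near $u=0$ and disregard scalar factors.

We include all the charges that the ice rule conserves. That is, $\Lambda$ affinely spans its space, and every real function on $\Lambda$ that respects all relations $\lambda+\mu=\kappa+\nu$ is affine. This can be arranged by adding such functions as coordinates, which does not change (1.2). The convex hull of $\Lambda$ is then the *charge polytope*.

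We call the ice rule *triangular* if this polytope has dimension at least two, every charge is a vertex, and every two-dimensional face is a triangle. Each such face carries a closed fifteen-vertex submodel.

Vieira [1] solved the case of one triangle and found four families. Vieira and Lima-Santos [2] extended this to simplices, where the solutions are multiparameter forms of those of Perk and Schultz [3]. De Leeuw et al. [4] removed the difference property for the triangle, and Martin and Rowell [5] classified the constant solutions for all simplices. The nineteen-vertex classifications [6, 7] assume additional discrete symmetries. For larger polytopes, many solutions have been constructed by imposing a quantum affine symmetry [8–11]. We know of no earlier result that decides which polytopes carry a solution. Here we assume neither such a symmetry nor a quasi-classical limit.

Put $a_\lambda=r^{\lambda\lambda}_{\lambda\lambda}$, $b_{\lambda\mu}=r^{\lambda\mu}_{\lambda\mu}$ and $c_{\lambda\mu}=r^{\lambda\mu}_{\mu\lambda}$. Lemma 1 shows that every solution for a triangular ice rule can be normalized so that, on each edge $(\lambda,\kappa)$ of the polytope,
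$$a_\lambda=\frac{s(\eta+p_\lambda u)}{s(u)},\qquad c_{\lambda\kappa}=\frac{s(\eta)\,e^{g_{\lambda\kappa}u}}{s(u)},\qquad b_{\lambda\kappa}=\frac1{b_{\kappa\lambda}}=\text{const}.\tag{1.3}$$
Here $s(u)=\sinh(\omega u)/\omega$, with $s(u)=u$ if $\omega=0$. The constants $\omega$ and $\eta$ are common to all edges, $g_{\kappa\lambda}=-g_{\lambda\kappa}$, and $p_\lambda=\pm1$ is the *parity* of $\lambda$. We call the solution *generic* if $q=e^{\omega\eta}$ is not a root of unity.

**Theorem 1.** *A triangular ice rule has a generic solution if and only if its charge polytope is affinely equivalent to one of the following. Both parities can occur together only in the first two cases.*

| Polytope | Number of states | Weights of |
|---|---|---|
| simplex | $N\ge3$ | $A_{N-1}$, vector |
| cross-polytope | $2k$, $k\ge3$ | $D_k$, vector |
| hypersimplex | $\binom Nk$, $2\le k\le N-2$, $N\ge5$ | $A_{N-1}$, $k$-th exterior power |
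| demicube | $2^{N-1}$, $N\ge5$ | $D_N$, half-spin |
| Gosset polytope $2_{21}$ | 27 | $E_6$ |
| Gosset polytope $3_{21}$ | 56 | $E_7$ |

For example, the ice rules given by the 24 roots of $D_4$ and by the 240 roots of $E_8$ are triangular but have no generic solution.

## 2 The $R$ matrices

Three operations preserve solutions:
$$R\mapsto(D\otimes D)R(D\otimes D)^{-1},\qquad R\mapsto(e^{uh}\otimes1)R(e^{-uh}\otimes1),\qquad R\mapsto J_{21}RJ_{12}^{-1}.\tag{2.1}$$
The first is a change of basis by a constant diagonal matrix $D$. The second is a *gauge*, with $h$ a complex linear function of the charge. The third is a *twist* [12]: $J$ is diagonal, and its non-zero entries $J(\lambda,\mu)$ respect the relations of the ice rule multiplicatively in each argument.

Write $\check R=PR$, $z=e^{2\omega u}$, $\tau=q-q^{-1}$ and $q_\lambda=p_\lambda q^{p_\lambda}$. The bracket $[\,\cdot\,]$ is $1$ if its content is true and $0$ otherwise.

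**Theorem 2.** *Up to (2.1) and a symmetry of the polytope, (a) lists all solutions on simplices, and (b) and (c) list all generic solutions for the other triangular ice rules.*

*(a) On a simplex, with states $1,\dots,N$ of arbitrary parities,*
$$\check R\,e_i\otimes e_i=a_i\,e_i\otimes e_i,\qquad \check R\,e_i\otimes e_j=e_j\otimes e_i+\frac{s(\eta)\,e^{\operatorname{sgn}(i-j)\omega u}}{s(u)}\,e_i\otimes e_j\quad(i\ne j).\tag{2.2}$$

*(b) On a cross-polytope, number the states $1,\dots,2k$, with antipodes $\bar\imath=2k+1-i$ and parities $p_{\bar\imath}=p_i$. Choose $\varepsilon,\varepsilon'\in\{q^{-1},-q\}$ such that*
$$z_0=(\varepsilon\varepsilon'q_1^2\cdots q_k^2)^{-1}\ne1 .$$
*Put $\rho_i=\varepsilon q_iq_{i+1}^2\cdots q_k^2$ for $i\le k$, and $\rho_i=1$ for $i>k$. Then $\check R$ is given by (2.2) on non-antipodal pairs. In the basis $e_i\otimes e_{\bar\imath}$ of antipodal pairs, its matrix is*
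$$Z_{ji}=q_i^{-1}[j=\bar\imath]+\tau[j>\bar\imath]\Big([j=i]-\frac{\rho_j}{\rho_{\bar\imath}}\Big)+\frac{\tau[j=i]}{z-1}-\frac{\tau z_0}{z-z_0}\,\frac{\rho_j}{\rho_{\bar\imath}}.\tag{2.3}$$

*(c) On the remaining polytopes, $R$ is the $R$ matrix of $U_q(\hat{\mathfrak g})$ on the corresponding minuscule module:*
$$\check R=\frac{qz-q^{-1}}{z-1}\sum_{j\ge0}\Pi_j\prod_{i=1}^{j}\frac{q^{2m_i}-z}{q^{2m_i}z-1}.\tag{2.4}$$
*The $\Pi_j$ project onto the irreducible $U_q(\mathfrak g)$-components of $V\otimes V$, in decreasing order of highest weight. The exponents $m_i$ are $1,2,\dots,\min(k,N-k)$ for a hypersimplex, $1,3,\dots,2\lfloor N/2\rfloor-1$ for a demicube, $1,4$ for $E_6$, and $1,5,9$ for $E_7$.*

For $N=3$, the four choices of parities modulo an overall sign in (a) are the four families of [1]. The matrices in (b) are the $osp(2m|2n)^{(1)}$ and $sl(2m|2n)^{(2)}$ solutions [8, 9, 13–15], and (2.4) is known from [10, 11]. Part (a) and the existence of these matrices are therefore not new. The new content is that no other polytope and no other matrix occurs. In particular, charge conservation alone forces the full quantum affine symmetry in (c).

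Appendix A finds the polytopes, and Appendix B finds the matrices. Several ideas there are borrowed. Factoring diagonal weights into shifts of one function is modelled on $q$-characters [16]. Reading quantum group generators off the asymptotics of the monodromy matrix is standard [17]. Recognizing a Weyl orbit from reflections in its edges follows Gelfand and Serganova [18].

## 3 Conclusion

Fifteen-vertex models can be glued into a larger generic solution only along a minuscule polytope of type $A$, $D$ or $E$. The root system is obtained from the Yang-Baxter equation itself.

Outside the simplices, our proof does not cover roots of unity or the isotropic case $q=1$. We have not treated vanishing weights, non-triangular faces, charges that are not vertices (as in the nineteen-vertex model), or the reflection equation.

## A Solving for the charge polytope

### A.1 The edges

Write $R(u)=\sum e_{\lambda\kappa}\otimes T_{\lambda\kappa}(u)$, with matrix units $e_{\lambda\kappa}$. Then $\langle\nu|T_{\lambda\kappa}|\mu\rangle=r^{\lambda\nu}_{\kappa\mu}$, and $T_{\lambda\kappa}$ raises the charge by $\kappa-\lambda$. With $t=u-v$, equation (1.1) has the components
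$$[ij|kl]:\qquad\sum_{\zeta,\xi}r^{ij}_{\zeta\xi}(t)\,T_{\zeta k}(u)T_{\xi l}(v)=\sum_{\zeta,\xi}T_{j\xi}(v)T_{i\zeta}(u)\,r^{\zeta\xi}_{kl}(t).\tag{A.1}$$
It can also be written as
$$\Big(\sum_\zeta T_{\lambda\zeta}(u)\otimes T_{\zeta\kappa}(u+v)\Big)R(v)=R(v)\sum_\zeta T_{\zeta\kappa}(u)\otimes T_{\lambda\zeta}(u+v).\tag{A.2}$$
The transpose $R^T$ and the mirror image $R_{21}$ of a solution are solutions. Setting $u=0$ in (1.1) gives the unitarity relation $R(u)R_{21}(-u)=a_\lambda(u)a_\lambda(-u)$.

A *sector* is the set of ordered pairs of states with a given total charge. Since all charges are vertices, no three are collinear, and $(\lambda,\lambda)$ is alone in its sector. A pair of distinct states is *simple* if its sector contains only that pair and its reverse. Edges are simple.

We write $f\propto f'$ if $f/f'$ is a non-zero constant, and call $Ce^{\theta u}$ with $C\ne0$ an *exponential*. We use that the graph of a polytope is connected, and that any two edges at a vertex are linked by a chain of two-dimensional faces through that vertex.

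**Lemma 1.** *The weights can be normalized as in (1.3). Moreover:*

1. *If $(\lambda,\kappa)$ is an edge and neither of $\mu\pm(\kappa-\lambda)$ is a state, then $b_{\kappa\mu}\propto b_{\lambda\mu}$ and $b_{\mu\kappa}\propto b_{\mu\lambda}$.*
2. *Any three pairwise adjacent states satisfy $g_{\lambda\kappa}+g_{\kappa\zeta}+g_{\zeta\lambda}=\pm\omega$.*

*Proof.* Under the hypothesis of part 1, the element $\langle\mu|\cdot|\mu\rangle$ of $[\lambda\kappa|\kappa\lambda]$ reads $b_{\kappa\mu}(u)b_{\lambda\mu}(v)=b_{\kappa\mu}(v)b_{\lambda\mu}(u)$. This and its mirror image prove part 1.

For an edge, the element $\langle\lambda|\cdot|\lambda\rangle$ of $[\lambda\kappa|\lambda\kappa]$ says that $c_{\lambda\kappa}/c_{\kappa\lambda}$ is multiplicative in $u$. Hence $c_{\lambda\kappa}=e^{gu}C$ and $c_{\kappa\lambda}=e^{-gu}C$ for a constant $g$ and a function $C$. Put $A=a_\lambda/C$ and $S=b_{\lambda\kappa}/C$, so that $A(0)=1$ and $S(0)=0$. The element $\langle\kappa|\cdot|\lambda\rangle$ of $[\lambda\lambda|\lambda\kappa]$ becomes
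$$A(t)S(u)-A(u)S(t)=S(u-t).$$
Its $t$-derivative at zero is $S'(0)A=S'+A'(0)S$. Since $S\not\equiv0$, we have $S'(0)\neq0$, and therefore
$$S'(0)S(u-t)=S'(t)S(u)-S'(u)S(t).$$
So $S$ is odd, and two $t$-derivatives at zero give $S''=\omega^2S$ for a constant $\omega$. Thus $S=\beta s$ and $A=s'+\delta_\lambda s$. Unitarity then gives $b_{\kappa\lambda}/C=\beta's$ with
$$\beta\beta'=\delta_\lambda^2-\omega^2=\delta_\kappa^2-\omega^2\ne0 .$$

By part 1, the six weights $b$ on a triangular face are proportional. Hence so are those on all edges. Divide $R$ by one of them. Then $R\sim\varrho P/u$ near zero, so $C=\varrho/s$ and $a_\lambda=\varrho(s'/s+\delta_\lambda)$. As $a_\lambda$ does not depend on the edge chosen at $\lambda$, the constants $\omega^2$ and $\delta^2$ are common to all edges. Rescale $R$ so that $\varrho^2(\delta^2-\omega^2)=1$. We can then write $\varrho=s(\eta)$ and $\varrho\delta_\lambda=p_\lambda s'(\eta)$, which gives (1.3).

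For part 2, the element $\langle\zeta|\cdot|\lambda\rangle$ of $[\lambda\kappa|\kappa\zeta]$ is
$$c_{\lambda\kappa}(t)c_{\lambda\zeta}(v)=c_{\kappa\zeta}(v)c_{\lambda\kappa}(u)+c_{\lambda\zeta}(u)c_{\zeta\kappa}(t).$$
With $\theta=g_{\lambda\kappa}+g_{\kappa\zeta}+g_{\zeta\lambda}$, this says $s(t+v)=s(t)e^{\theta v}+s(v)e^{-\theta t}$. The coefficient of $tv^2$ gives $\theta^2=\omega^2$. ∎

### A.2 The diagonal weights

For the rest of this appendix, $R$ is generic. Fix a state $\lambda$ and an affine function $\ell$ that vanishes at $\lambda$ and is positive on all other states.

For $\kappa\ne\lambda$, a *$\kappa$-step* is a pair of states $(\mu,\nu)$ with $\nu-\mu=\kappa-\lambda$. To it we attach
$$X=\langle\nu|T_{\lambda\kappa}|\mu\rangle,\qquad Y=\langle\mu|T_{\kappa\lambda}|\nu\rangle,\qquad\chi=b_{\lambda\nu}/b_{\lambda\mu},\qquad\varphi=b_{\lambda\kappa}/a_\lambda .$$
The step is *composite* if there are states $\zeta,\xi\notin\{\lambda,\kappa\}$ with $\zeta+\xi=\lambda+\kappa$ and $\mu+\zeta-\lambda\in\Lambda$. In that case $\ell(\zeta),\ell(\xi)<\ell(\kappa)$. Otherwise the step is *primitive*.

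For a primitive step, the element $\langle\nu|\cdot|\mu\rangle$ of $[\lambda\lambda|\lambda\kappa]$ has three terms. With $F=b_{\lambda\nu}/X$, it reads
$$\chi(u)-\varphi(t)=\chi(u)\,\frac{c_{\kappa\lambda}(t)}{a_\lambda(t)}\,\frac{F(u-t)}{F(u)}.\tag{A.3}$$

**Lemma 2.** *Suppose that the step is primitive and that $\varphi$ is a non-constant rational function of $z$. Then either $\chi(u)=\varphi(u+w)$ for some $w$, or $\chi$ is constant and $X/b_{\lambda\mu}$ and $Y/b_{\lambda\mu}$ are exponentials.*

*Proof.* If $\chi$ is constant, then $F(u-t)/F(u)$ is independent of $u$, so $F$ is an exponential. The same argument for $R^T$ handles $Y$.

Otherwise apply $\partial_u\partial_t\log$ to (A.3). This shows that
$$\frac{\chi'(u)\varphi'(t)}{(\chi(u)-\varphi(t))^2}$$
depends only on $u-t$. It is meromorphic in $t$ on the whole plane. For generic $u$, its poles are exactly the solutions of $\varphi(t)=\chi(u)$, and such solutions exist. Each pole lies at $t=u+w$ with $w$ independent of $u$. ∎

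**Lemma 3.** *For every state $\mu$ there are an integer $n(\lambda,\mu)$ and constants $w_i$ such that*
$$b_{\lambda\mu}(u)\propto a_\lambda(u)\prod_{i=1}^{n(\lambda,\mu)}a_\lambda(u+w_i)^{-1}.$$
*Here $n(\lambda,\lambda)=0$, $n=1$ on edges, and $n\geq1$ for all $\mu\neq\lambda$.*

*Proof.* We use induction on $\ell(\mu)$. The claim holds for $\lambda$ and its neighbours.

If $(\lambda,\mu)$ is simple but not an edge, choose a neighbour $\mu'$ of $\mu$ with smaller $\ell$. The point $\lambda+\mu'-\mu$ is not a state because $\ell$ is negative there. The point $\lambda+\mu-\mu'$ is not a state because the pair is simple. So $b_{\lambda\mu}\propto b_{\lambda\mu'}$ by Lemma 1.

If the pair is not simple, write $\lambda+\mu=\kappa+\kappa'$ with $\kappa\ne\lambda$ and $\ell(\kappa)$ minimal. Both $\kappa$ and $\kappa'$ have smaller $\ell$ than $\mu$. The $\kappa$-step $(\kappa',\mu)$ is primitive, since otherwise the state $\xi$ in the definition would contradict minimality. Now apply Lemma 2. ∎

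The function $a_\lambda$ takes the values $q_\lambda$ at $z=\infty$ and $q_\lambda^{-1}$ at $z=0$. Therefore $b_{\lambda\mu}$ is rational in $z$, with finite non-zero values $b^+_{\lambda\mu}$ at $\infty$ and $b^-_{\lambda\mu}$ at $0$, and
$$b^+_{\lambda\mu}/b^-_{\lambda\mu}=q^{2G(\lambda,\mu)},\qquad G(\lambda,\mu)=p_\lambda\big(1-n(\lambda,\mu)\big).\tag{A.4}$$
Since $q$ is not a root of unity, this determines the integer $G(\lambda,\mu)$.

### A.3 The behaviour at infinity

Let $\mathfrak m$ be the space of rational functions of $z$ that vanish at $0$ and at $\infty$. For generic small $x_i$, put
$$M(u)=\langle\lambda|R_{01}(u+x_1)\cdots R_{0L}(u+x_L)|\lambda\rangle_0 .$$
These operators commute for different $u$, because $(\lambda,\lambda)$ is alone in its sector.

A non-zero entry $M_{\mathbf{ij}}$ is a product of one weight from each of $T_{\lambda\zeta_1},T_{\zeta_1\zeta_2},\dots,T_{\zeta_{L-1}\lambda}$. Call $\sum_j\ell(\zeta_j)$ its *height*. Here $\zeta_j-\lambda$ is the charge gained by the first $j$ sites. So heights add under matrix multiplication, and only the diagonal entries $D_{\mathbf i}$ have height zero.

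**Lemma 4.** *Suppose that $0\ne D_{\mathbf i}-D_{\mathbf j}\in\mathfrak m$ for every non-zero off-diagonal entry $M_{\mathbf{ij}}$ of height at most $H$. Then all these entries lie in $\mathfrak m$.*

*Proof.* Commutativity expresses
$$M_{\mathbf{ij}}(u)(D_{\mathbf j}-D_{\mathbf i})(u')-M_{\mathbf{ij}}(u')(D_{\mathbf j}-D_{\mathbf i})(u)$$
as a sum of products of off-diagonal entries of smaller height, one taken at $u$ and one at $u'$. Fix a generic $u'$ and use induction on the height. ∎

Call a step *balanced* if $\chi$ and $\varphi$ agree at $z=0$ and at $z=\infty$. By (A.4), $\chi$ is then non-constant. For $L=2$, an off-diagonal entry of $M$ involves two $\kappa$-steps. If both are balanced, it satisfies the hypothesis of Lemma 4.

**Lemma 5.** *Every step is balanced.*

*Proof.* We use induction on $\ell(\kappa)$. For a composite step, combine the $\zeta$-step $(\mu,\mu+\zeta-\lambda)$ with the $\xi$-steps $(\mu+\zeta-\lambda,\nu)$ and $(\zeta,\kappa)$. For a primitive step, it remains to exclude the second alternative of Lemma 2. Assume that it holds.

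We first show that $\mu_0=\mu-(\zeta-\lambda)$ is not a state for any decomposition $\lambda+\kappa=\zeta+\xi$ with $\zeta\notin\{\lambda,\kappa\}$. Suppose that it is, and let $X_0,Y_0$ belong to the $\zeta$-step $(\mu_0,\mu)$. Consider the matrices
$$N^{ij}_{kl}(u)=\langle\mu|T_{ik}(u+x)T_{jl}(u)|\mu\rangle .$$
They commute for different $u$, for the same reason as $M$.

By primitivity, column $(\lambda,\kappa)$ of $N$ has only one non-zero off-diagonal entry, namely $N^{\kappa\lambda}_{\lambda\kappa}=Y(u+x)X(u)$. The $(\xi,\zeta)$ component of $[N(u),N(u')]\,e_\lambda\otimes e_\kappa=0$ therefore says that
$$\frac{N^{\xi\zeta}_{\kappa\lambda}(u)}{N^{\kappa\lambda}_{\lambda\kappa}(u)}=\frac{\langle\mu|T_{\xi\kappa}(u+x)|\mu_0\rangle}{Y(u+x)}\cdot\frac{Y_0(u)}{X(u)}$$
is independent of $u$ for each $x$. Hence $Y_0/X$ is an exponential. By transposition, so is $X_0/Y$. Thus $X_0(u+x)Y_0(u)$ is an exponential times $b_{\lambda\mu}(u+x)b_{\lambda\mu}(u)$, which is not in $\mathfrak m$. This contradicts Lemma 4, which applies with $L=2$ and $H=\ell(\zeta)$ by the induction hypothesis.

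Now take the element $\langle\mu|\cdot|\mu\rangle$ of $[\lambda\kappa|\kappa\lambda]$. On the left, the result just proved and the fact that $\mu-(\kappa-\lambda)\notin\Lambda$ leave one term. On the right, primitivity leaves two. With $\psi=b_{\kappa\mu}/b_{\lambda\mu}$, we get
$$c_{\lambda\kappa}(t)\big(\psi(u)-\psi(v)\big)=b_{\kappa\lambda}(t)\,\frac{X(u)}{b_{\lambda\mu}(u)}\,\frac{Y(v)}{b_{\lambda\mu}(v)} .$$
For fixed generic $t=u-v$, the left side lies in $\mathfrak m$ and the right side is an exponential in $u$. This is a contradiction. ∎

**Corollary 6.** *The numbers $b^\pm_{\lambda\mu}$ respect the relations of the ice rule multiplicatively in each index. For every $L$, all off-diagonal entries of $M$ lie in $\mathfrak m$.*

*Proof.* By Lemmas 4 and 5, the second claim holds for $L=2$. Put $\kappa=\lambda$ in (A.2) and let $z$ tend to $\infty$ or $0$. We find that $R$ commutes with $K^\pm_\lambda\otimes K^\pm_\lambda$, where $K^\pm_\lambda e_\mu=b^\pm_{\lambda\mu}e_\mu$. All allowed weights are non-null, so the first claim holds in the second index. The mirror image gives it in the first.

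For general $L$ and a non-zero off-diagonal entry, the values of $D_{\mathbf i}/D_{\mathbf j}$ at $0$ and $\infty$ now telescope to $1$. For generic $x_i$ this ratio is non-constant, because the first site that changes undergoes a balanced step. So Lemma 4 applies. ∎

### A.4 The polytope

By Corollary 6, $G$ extends to a function that is affine in each argument. It satisfies $G(\lambda,\lambda)=p_\lambda$ and vanishes on edges. The functions $G(\lambda,\cdot)$ and $G(\cdot,\lambda)$ agree on $\lambda$ and its neighbours, which span affinely. So $G$ is symmetric.

Let $\mu\ne\lambda$ be non-adjacent to $\lambda$. Write $\mu-\lambda=\sum t_i\alpha_i$, where $t_i\ge0$ and the $\alpha_i$ are the edge vectors at $\lambda$. Then $\sum t_i>1$, since $\mu$ is not in the convex hull of $\lambda$ and its neighbours. Hence
$$n(\lambda,\mu)=\sum t_i>1,\qquad p_\lambda G(\lambda,\mu)<0.\tag{A.5}$$
By symmetry of $G$, non-adjacent states have the same parity.

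*Both parities occur.* If all pairs are edges, the ice rule has only trivial relations, and the polytope is a simplex. Otherwise take non-adjacent states $\lambda,\nu$ of parity $p$, and any state $\mu$ of parity $-p$. Then $\alpha=\mu-\lambda$ is an edge vector, and $G(\mu,\nu)=0\ne G(\lambda,\nu)$. By Lemma 1, $\nu'=\nu+\epsilon\alpha$ is a state for some $\epsilon=\pm1$. Its parity is
$$G(\nu',\nu')=p-2\epsilon G(\lambda,\nu).$$
This must be $\pm1$, so (A.5) forces $\epsilon=-1$, $G(\lambda,\nu)=-p$ and $p_{\nu'}=-p$.

Thus the states of parity $-p$ are symmetric about $(\lambda+\nu)/2$. The pair $\mu,\nu'$ is non-adjacent too, so the same holds for parity $p$. A finite set has at most one centre of symmetry. Hence the non-adjacent pairs are exactly the antipodal ones, and they supply the only non-trivial relations. The polytope is a cross-polytope, and it is not a square.

*One parity occurs.* Changing the signs of $\eta$ and $R$ if necessary, we may take $p=1$. For an edge vector $\alpha=\kappa-\lambda$, put $\alpha^\vee(x)=G(\kappa,x)-G(\lambda,x)$. Then $\alpha^\vee(x+\alpha)=\alpha^\vee(x)+2$.

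If $\mu$ and $\mu+\alpha$ are states, the equality $G(\mu+\alpha,\mu+\alpha)=G(\mu,\mu)$ gives $\alpha^\vee(\mu)=-1$ and $\alpha^\vee(\mu+\alpha)=1$. On all other states $\alpha^\vee$ vanishes, by Lemma 1. So the reflection $x\mapsto x-\alpha^\vee(x)\alpha$ preserves $\Lambda$.

These reflections generate a finite group $W$, which is transitive on $\Lambda$ because the graph is connected. Take the centroid as the origin. The edge vectors then form a root system $\Phi$. Two sides of a triangle at a common vertex satisfy $\alpha^\vee(\beta)=\beta^\vee(\alpha)=1$. Since all edges are linked by triangles, $\Phi$ is irreducible and simply laced.

Thus $\Lambda$ is a Weyl orbit on which all coroots take values in $\{0,\pm1\}$. It is a minuscule orbit, and the list of these orbits [19] is the table in Theorem 1. The converse is proved in Section B.5.

## B Solving the Yang-Baxter equation on each polytope

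### B.1 Simplices

Only Lemma 1 is needed here, so $q$ is arbitrary. A twist makes all $b_{ij}$ with $i\neq j$ equal to $1$, and a gauge makes all $g_{1j}$ zero. Then $g_{ij}=\pm\omega$ for distinct $i,j\ne1$. If $\omega\ne0$, these signs define a total order, because a directed triangle would have sum $\pm3\omega$. A last gauge sets $g_{1j}=\omega$. After renumbering, we obtain (2.2).

### B.2 A normal form

From now on, $R$ is generic and $\Lambda$ is a minuscule orbit other than a simplex. For a cross-polytope we take $\Phi=D_k$. Normalize $(\alpha,\alpha)=2$. Then $n(\lambda,\mu)=|\lambda-\mu|^2/2$, and the edges are the pairs that differ by a root.

If $n(\lambda,\mu)\geq2$, take the product of $\mu-\lambda=\sum t_i\alpha_i$ with $\mu-\lambda$ and use (A.5). Since $(\alpha_i,\mu-\lambda)\le2$, this gives
$$\text{an edge vector }\alpha\text{ at }\lambda\text{ with }(\alpha,\mu-\lambda)=2,\quad\text{so that }\mu-\alpha\in\Lambda.\tag{B.1}$$
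In particular, every simple pair is an edge.

*The twist.* The function $\Theta(\lambda,\mu)=b^+_{\lambda\mu}\,q_\lambda^{n(\lambda,\mu)-1}$ is multiplicative in both arguments, and $\Theta(\lambda,\lambda)=1$. The identity $\Theta(\lambda,\mu)\Theta(\mu,\lambda)=1$ holds on edges. By (B.1) and induction on $n$, it holds on all pairs.

So $\Theta$ is an alternating bicharacter of the abelian group generated by $\Lambda$ modulo the relations of the ice rule. A decomposition of this group into cyclic factors gives $\Theta(\lambda,\mu)=J(\lambda,\mu)/J(\mu,\lambda)$ for a bicharacter $J$. After twisting by $J$,
$$b^+_{\lambda\mu}=q_\lambda^{1-n(\lambda,\mu)},\qquad b_{\lambda\kappa}=1\ \text{ on edges}.$$

*The gauge.* Let $(\lambda,\kappa)$ be an edge. Every $\kappa$-step $(\mu,\nu)$ is primitive and balanced, so $\chi(u)=1/a_\lambda(u+w)$. Substituting in (A.3) gives $F\propto e^{-g_{\lambda\kappa}u}s(u+w)$. Hence
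$$X(u)\propto\frac{e^{g_{\lambda\kappa}u}\,b_{\lambda\mu}(u)}{s\big(\eta+p_\lambda(u+w)\big)}.\tag{B.2}$$
In the mirror solution, the same weight belongs to the edge $(\nu,\mu)$. Comparing its growth at $z=\infty$ in the two descriptions gives $g_{\mu\nu}=g_{\lambda\kappa}$. So $g$ is an odd function of the root $\kappa-\lambda$.

Every triple of roots $\alpha,\beta,\alpha+\beta$ is realized by three adjacent states. Indeed, choose $\lambda$ with $(\alpha,\lambda)=-1$; then $\lambda+\alpha+\beta$ or $\lambda-\beta$ is a state. Lemma 1 now gives $g(\alpha)+g(\beta)-g(\alpha+\beta)=\pm\omega$. Gauge $g$ to $\omega$ on a set of simple roots. Then $g(\alpha)=(2k_\alpha+1)\omega$, with integers satisfying
$$k_\alpha+k_\beta\le k_{\alpha+\beta}\le k_\alpha+k_\beta+1 .$$

Shi's theorem [20] states that such integers have the form $k_\alpha=\lfloor(x,\alpha)\rfloor$ for a point $x$ in an alcove. Every alcove is a translate of a $W$-image of the fundamental one by some $x_0$ in the root lattice. Gauge away $2\omega(x_0,\alpha)$ and change the positive system accordingly. This leaves $g=\omega$ on positive roots and $g=-\omega$ on negative roots.

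*Degrees.* By (B.2), the entries of $T_{\lambda\kappa}$ for an edge are now rational in $z$. Their degree at $\infty$ is $0$ if $\kappa-\lambda$ is positive and $-1$ if it is negative. Closing any pair by a path of edges and using Corollary 6 shows that all weights are rational in $z$.

Let $d(\lambda,\kappa)$ be the largest degree at $\infty$ of an entry of $T_{\lambda\kappa}$. Corollary 6 gives
$$d(\zeta_0,\zeta_1)+d(\zeta_1,\zeta_2)+\dots+d(\zeta_{L-1},\zeta_0)\le-1\tag{B.3}$$
for every non-constant closed sequence of states.

### B.3 Cross-polytopes

Number the states so that the edge from $i$ to $j$ is positive when $i<j$. Then (2.2) holds on non-antipodal pairs. Applying (B.3) to $(i,\bar\imath,1)$, $(\bar\imath,i,k)$, $(\bar k,k,1)$ and $(1,\bar1,2)$ gives
$$d(i,\bar\imath)\le0\ \ (1<i\le k),\qquad d(\bar\imath,i)\le-1\ \ (i<k),\qquad d(\bar k,k)\le0,\qquad d(1,\bar1)\le1 .$$
Also $d(i,\bar\imath)+d(\bar\imath,i)\le-1$.

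If $d(\bar k,k)=0$, exchange the labels $k$ and $\bar k$. If $d(1,\bar1)=1$, apply the gauge $T_{ij}\mapsto z^{h(i)-h(j)}T_{ij}$, with $h(\bar1)=-h(1)=1$ and $h=0$ elsewhere, and exchange the labels $1$ and $\bar1$. Both operations preserve the normal form. Afterwards $d(i,j)\le0$ for all $i,j$, and $d(i,j)<0$ for $i>j$.

The antipodal block of $\check R$ has entries $Z_{ji}=r^{\bar\jmath j}_{i\bar\imath}$. Its value $Z^+$ at $\infty$ exists, vanishes for $j<\bar\imath$, and has $Z^+_{\bar\imath i}=q_i^{-1}$. By unitarity, its value at $0$ is $Z^-=(Z^+)^{-1}$. This vanishes for $j>\bar\imath$ and has $Z^-_{\bar\imath i}=q_i$.

*The poles.* By (B.2) and the formula $b_{i\bar\imath}=1/a_i(u+w)$, the off-diagonal entries in each row of $Z$ have a single pole. It is simple and common to the row. It is not at $z=1$, by regularity.

At any pole $z\ne1$, the leading Laurent coefficient of $R$ is supported on the antipodal sector. By (A.2), each vector $\Omega=\sum\Omega_i\,e_i\otimes e_{\bar\imath}$ in its image is annihilated by $\sum_\zeta T_{i\zeta}\otimes T_{\zeta j}$ for $i\ne j$. For an edge $(i,j)$, the $e_j\otimes e_{\bar\imath}$ component of this equation is
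$$c_{ij}(u)\,\Omega_i+\langle\bar\imath|T_{ij}(u+v)|\bar\jmath\rangle\,\Omega_j=0 .$$
So the image is a line, spanned by a vector with no zero coordinate.

It follows that every pole $z\neq1$ appears, with its full order, in the off-diagonal entries of all rows but at most one. Hence $Z$ has just one such pole $z_0$, which is simple with a residue of rank one. We can write
$$Z=Z^++\frac{\tau}{z-1}-\frac{\tau z_0\,U}{z-z_0},\qquad Z^-=Z^+-\tau+\tau U .\tag{B.4}$$
The anti-diagonal entries of the second equation give $U_{\bar\imath i}=1$, so $U_{ji}=\rho_j/\rho_{\bar\imath}$ for some non-zero $\rho_j$. Its entries with $j>\bar\imath$ then give (2.3).

*The constants.* By (B.4), $U$ commutes with $Z^+$, so $Z^+\rho=\lambda_0\rho$ for a scalar $\lambda_0$. With $\delta_i=\rho_i/\rho_{\bar\imath}$, row $\bar l$ of this equation is
$$q_l^{-1}\delta_l+\tau[l\le k]-\tau\sum_{i>l}\delta_i=\lambda_0 .$$
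Subtracting consecutive rows gives $\delta_l=q_lq_{l+1}\delta_{l+1}$ for $l<k$. For $l=k$, it shows that $\varepsilon=\delta_k/q_k$ satisfies $\varepsilon^2+\tau\varepsilon-1=0$, so $\varepsilon\in\{q^{-1},-q\}$. The row $l=2k$ gives $\lambda_0^{-1}=\varepsilon q_1^2\cdots q_k^2$. A diagonal change of basis sets $\rho_i=1$ for $i>k$, and all $\rho_i$ then have the stated values.

Applying the second equation of (B.4) to $\rho$ gives $\tau\operatorname{tr}U=\lambda_0^{-1}-\lambda_0+\tau$. By unitarity, $Z(1/z)Z(z)$ has no pole at $z_0$. This means $Z(1/z_0)\rho=0$ if $z_0\ne-1$, and $\operatorname{tr}U=0$ if $z_0=-1$. In both cases we obtain
$$\lambda_0+\tau z_0-z_0^2/\lambda_0=0 .$$
So $\varepsilon'=\lambda_0/z_0$ solves the same quadratic equation as $\varepsilon$. This proves that every generic solution has the form (b).

### B.4 The remaining polytopes

All parities are now $1$, and $K_\lambda=K^+_\lambda$ equals $q^{G(\lambda,\cdot)}$. Regard $R$ as a function of $y=e^{2\omega v}$. Call an operator $E$ that raises the charge by $\gamma$ a *symmetry of degree $d$* if
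$$R(y)\big(E\otimes1+y^dq^{(\gamma,\cdot)}\otimes E\big)=\big(E\otimes q^{(\gamma,\cdot)}+y^d\,1\otimes E\big)R(y).\tag{B.5}$$
The commutator of two symmetries with orthogonal charges is again a symmetry.

**Lemma 7.** *A symmetry with $|\gamma|^2>2$ is zero.*

*Proof.* Suppose $Ee_\mu\ne0$, and put $\nu=\mu+\gamma$ and $n=|\gamma|^2/2\geq2$. Let $\mu'=\mu+\alpha$ be a neighbour of $\mu$. Then $(\gamma,\alpha)\in\{0,1,2\}$. If $(\gamma,\alpha)\ne0$, the point $\mu'+\gamma$ has the wrong length to be a state, so $Ee_{\mu'}=0$.

Applied to $e_\mu\otimes e_{\mu'}$, equation (B.5) then shows that $R\,e_\nu\otimes e_{\mu'}$ has only two components. Since all weights are non-null, $(\nu,\mu')$ is simple, hence an edge. As $n(\nu,\mu')=n+1-(\gamma,\alpha)$, we get $n=(\gamma,\alpha)=2$.

So $(\gamma,\alpha)\in\{0,2\}$ for all edge vectors at $\mu$, and the value $2$ occurs by (B.1). Two of these vectors that span a triangle differ by a root orthogonal to $\mu$, so their values differ by at most $1$. Hence all the values are $2$.

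This says that $\mu+\nu$ is orthogonal to every edge at $\mu$. Thus $\nu=-\mu$ and $|\mu|=1$. Then $\Lambda=-\Lambda$ consists of unit vectors with integer products, so it spans a cross-polytope. That case has been excluded. ∎

Call a pair of distinct states $(\lambda,\kappa)$ *irreducible* if $d(\lambda,\kappa)>d(\lambda,\zeta)+d(\zeta,\kappa)$ for all $\zeta\ne\lambda,\kappa$. For such a pair, only $\zeta=\lambda$ and $\zeta=\kappa$ contribute to the leading term of (A.2) at $z=\infty$. With $d=d(\lambda,\kappa)$, this term says that
$$E=\lim_{z\to\infty}z^{-d}\,T_{\lambda\kappa}K_\lambda^{-1}$$
is a non-zero symmetry of degree $d$. By Lemma 7, every irreducible pair is an edge.

Join two distinct states by a path of largest total degree, and among these choose a longest one. It exists by (B.3), and all its steps are irreducible. Hence $d(\lambda,\kappa)$ is at most the total degree of some path of edges from $\lambda$ to $\kappa$.

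Let $\alpha_i$, $i\geq1$, be the simple roots, and let $\alpha_0=-\theta$ with $\theta$ the highest root. We claim that every edge in a direction $\alpha_i$, $i\ge0$, is irreducible. Otherwise $\alpha_i$ would be a sum of at least two roots. For $i\ge1$ none of them would be negative, and for $i=0$ at most one would be. Both cases are impossible.

We obtain symmetries $E_i$ of charge $\alpha_i$ and degree $-[i=0]$. By (B.2), $E_ie_\mu\ne0$ whenever $\mu+\alpha_i\in\Lambda$. By Lemma 7, $E_i$ and $E_j$ commute when $\alpha_i\perp\alpha_j$.

Rescale the basis, starting from the lowest weight, so that $E_ie_\mu=e_{\mu+\alpha_i}$ for $i\ge1$. This is consistent: if $\mu-\alpha_i$ and $\mu-\alpha_j$ are distinct states, then $\alpha_i\perp\alpha_j$ and $\mu-\alpha_i-\alpha_j$ is a state.

The non-zero entries of $E_0$ are then all equal. To see this, consider the states with $(\theta,\mu)=1$. For $\alpha_j$ not orthogonal to $\theta$, the vector $\theta-\alpha_j$ is a root, so these states have $(\alpha_j,\mu)\geq0$. Each can therefore be raised to the highest weight using only the $E_j$ with $\alpha_j\perp\theta$, and these commute with $E_0$. After rescaling $E_0$, all the $E_i$ are the Chevalley operators of the minuscule evaluation module of $U_q(\hat{\mathfrak g})$.

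Equation (B.5) now says that $R(y)$ intertwines the coproduct and its opposite, for the Borel subalgebra, on a tensor product of two such modules. We use two published results, valid when $q$ is not a root of unity:

- This tensor product is a simple $U_q(\hat{\mathfrak g})$-module for all but finitely many $y$ [21].
- A simple finite-dimensional $U_q(\hat{\mathfrak g})$-module remains simple over the Borel subalgebra [22, Proposition 3.5].

By Schur's lemma, $R$ is proportional to the standard intertwiner, whose spectral decomposition is (2.4) [10, 11]. So every generic solution has the form (c).

### B.5 Existence

The listed orbits give triangular ice rules. Their two-dimensional faces are $A_2$ triangles. A function that respects the ice rule has an increment along each edge that depends only on the root. This increment is additive on triples $\alpha,\beta,\alpha+\beta$, so the function is affine.

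The matrices (2.2) solve (1.1) by [3], and the matrices (2.4) by [8, 10]. In (b), the value of $\check R$ at $z=\infty$ is the orthosymplectic braid generator for the given parity sequence, with $\varepsilon$ deciding which parity is orthogonal. It satisfies the Birman-Murakami-Wenzl relations, and the two values of $\varepsilon'$ give its two Baxterizations [13–15].

All these matrices have a non-zero scalar residue of $\check R$ at $u=0$, so they are regular after normalization. Their weights are non-null by inspection in (a). The same holds in (b), where every entry of (2.3) has a pole at $z_0$.

In (c), the coefficients of the $\Pi_j$ are linearly independent functions, since each has a new pole. It therefore suffices to find, in each sector, a projector with no zero entry.

Let $\sigma$ be the total charge of a sector. If $(\sigma,\alpha_i)=m>0$, the $m$-th power of the $i$-th lowering generator maps this sector onto its reflection by an invertible monomial matrix. It commutes with all $\Pi_j$, so we may assume that $\sigma$ is dominant.

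Then $\sigma$ is the highest weight of exactly one component, whose projector has rank one on the sector. For each $\alpha_i\perp\sigma$, the highest weight condition relates the coefficients of a pair and of its reflection by a non-zero factor. These reflections act transitively on the sector, because $W$ is transitive on ordered pairs of states at a given distance. So the highest weight vector has no zero coefficient, and neither does the corresponding covector. All weights are non-null, which completes the proofs of Theorems 1 and 2. ∎
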